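# A short proof of the optimal Skorokhod embedding for two-sided Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mörters and Redl determined when a two-sided recurrent Markov chain can be shifted, without extra randomness, into the same chain with a prescribed initial law. They showed that an explicit stopping time $T_*$ then achieves this, and that it minimizes $\mathbb E\psi(T)$ over all non-negative solutions $T$, simultaneously for all non-negative concave $\psi$. We give short, self-contained proofs. Optimality follows from one deterministic inequality, proved by counting sliding windows according to the position of their minimum. The argument uses no transport rules, uncrossing or ergodic theory. It applies to arbitrary random sequences and also gives uniqueness of the minimizer.

## 1. Introduction

### 1.1 The theorems

Let $p$ be an irreducible recurrent transition matrix on a finite or countable set $\mathcal X$. Fix a state $i$ and a probability measure $\nu$ on $\mathcal X$. Let $m$ be the stationary measure, normalized by $m_i=1$. Its total mass may be infinite.

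Let $\Omega=\mathcal X^{\mathbb Z}$, with shifts $(\theta^t\omega)_k=\omega_{k+t}$. Let $\mathbb P_j$ be the law of the two-sided chain $X$ with $X_0=j$. This chain runs forwards according to $p$ and, independently, backwards according to $p^*_{jk}=m_kp_{kj}/m_j$. Put $\mathbb P_\nu=\sum_j\nu_j\mathbb P_j$.

A *solution* is an integer-valued random variable $T$, defined together with $X\sim\mathbb P_i$ on some probability space, such that $\theta^TX\sim\mathbb P_\nu$. It is *non-randomized* if it is a measurable function of $X$.

Put
$$w(j)=\frac{m_i\nu_j}{m_j},\qquad g(j)=\mathbf 1\{j=i\}-w(j).$$
For $\omega\in\Omega$, define a path $(S_k)_{k\in\mathbb Z}$ and a stopping time $T_*$ by
$$S_0=0,\qquad S_{k+1}-S_k=g(\omega_k),\qquad T_*=\inf\{t\ge0:\ S_{t+1}\le0\}.\tag{1}$$
In the local time notation of [7], $S_{t+1}=m_i\big(L^i([0,t])-L^\nu([0,t])\big)$, so this is the time $T_*$ of that paper.

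**Theorem A (existence; [7, Theorems 1 and 2]).** *A non-randomized solution exists if and only if $w$ is integer-valued. In that case $T_*$ is almost surely finite and is a solution.*

**Theorem B (optimality; [7, Theorem 4]).** *Let $w$ be integer-valued. For every solution $T\ge0$, randomized or not, and every concave $\psi:\mathbb N_0\to[0,\infty)$,*
$$\mathbb E\psi(T_*)\le\mathbb E\psi(T).$$

Theorem B is the result that the authors of [7] single out as their most interesting contribution. We prove it together with Theorem A, on which it rests. The separate moment estimate [7, Theorem 3] is neither used nor reproved here.

### 1.2 Previous work

For coin tossing, the time $T_*$ is due to Liggett [6] and the integrality criterion to Holroyd and Peres [2]. Last and Thorisson [5] developed the general correspondence between such shifts and invariant transports.

The only proof of Theorem B that we know is the original one [7, Sections 2 and 5]. It has five stages:

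1. Convert $T$ into an invariant transport rule on $\mathbb Z$.
2. Remove crossings by an iterated limit of repairs.
3. Identify the limit with a greedy matching on each excursion of $S$.
4. Check case by case that a repair does not increase a local cost with boundary terms.
5. Apply the ergodic theorem along an exhausting sequence of excursions.

The later Brownian version [8] follows the same scheme and adds a discrete approximation.

Related extremal properties of parenthesis matching are known for last-in-first-out queues [13] and for couplings of two probability measures on the line [1, 3, 10, 11]. In particular, the distribution function of the optimal rightward coupling is expressed through minima over intervals; see [10, Section 2], which credits [1, 11]. That formula is the closest relative of our lemma. The coupling results concern finite total mass, and do not supply the passage to an infinite random configuration.

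### 1.3 What is new

We construct an explicit bounded function on $\Omega$ that certifies the optimality of $T_*$ for the cost $t\wedge n$ (Lemma 1). It replaces all five stages above and proves the following stronger statement.

**Theorem C.** *Let $X=(X_k)_{k\in\mathbb Z}$ be any random sequence in a measurable space $\mathcal X$, and let $g:\mathcal X\to\mathbb R$ be any measurable function. Suppose that the time $T_*=T_*(X)$ given by (1) is almost surely finite. Let $T$ be any $\mathbb N_0$-valued random variable such that $\theta^TX$ and $\theta^{T_*}X$ have the same law.*

1. *For every concave $\psi:\mathbb N_0\to[0,\infty)$, we have $\mathbb E\psi(T_*)\le\mathbb E\psi(T)$.*
2. *If the two sides are equal and finite for some strictly concave $\psi$, then $T=T_*$ almost surely.*

Theorem B is immediate from Theorems A and C(1). Thus the Markov property, recurrence and integrality serve only to show that $T_*$ is a solution.

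The surrounding ideas are standard. Certifying optimality by a potential is the easy half of Kantorovich duality, and truncated means of shifts also appear in the shift-coupling inequality [12]. Our proof of Theorem A starts from the mass transport computation of [2, 5], as does [7]. It is shorter because it needs only a pathwise upper bound, after which a comparison of total masses gives equality.

Sections 2 and 3 are independent of each other and use no result of [7]. Beyond elementary measure theory, they use the strong law of large numbers and one textbook fact [9, Sections 1.4 and 1.7]: under $\mathbb P_i$ the excursions from $i$ are i.i.d., and each visits $j$ on average $m_j$ times.

## 2. Optimality

In this section $\mathcal X$ and $g$ are arbitrary, and intervals are intervals of integers. By (1),
$$S_k(\theta^t\omega)=S_{k+t}(\omega)-S_t(\omega).\tag{2}$$

Fix $n\ge1$. For $v\in\mathbb Z$, let $M_v$ be the last point at which $S$ attains its minimum over the *window* $[v-n,v]$. Define
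$$\varphi_n(\omega)=\#\{v:\ M_v\le0<v\}.$$
Since $M_v\ge v-n$, only $v\in[1,n]$ can be counted. So $\varphi_n$ is a measurable function with values in $[0,n]$.

**Lemma 1.** *For every $\omega\in\Omega$ and every integer $t\ge0$,*
$$\varphi_n(\omega)-\varphi_n(\theta^t\omega)\le t\wedge n,\tag{3}$$
*with equality if $t=T_*(\omega)$.*

*Proof.* By (2), $\varphi_n(\theta^t\omega)=\#\{v: M_v\le t<v\}$, where $M_v=M_v(\omega)$. Cancelling the $v$ that are counted in both terms gives
$$\varphi_n(\omega)-\varphi_n(\theta^t\omega)=\#\{v:\ M_v\le0<v\le t\}-\#\{v:\ 0<M_v\le t<v\}.\tag{4}$$
The first set is contained in $[1,t\wedge n]$. This proves (3).

Now let $t=T_*(\omega)$. Then $S>0$ on $[1,t]$, while $S_0=0$ and $S_{t+1}\le0$. Hence *a window containing $0$ or $t+1$ cannot have its minimum in $[1,t]$.*

If $1\le v\le t\wedge n$, the window contains $0$ and $M_v\le t$, so $M_v\le0$. Thus the first set in (4) is all of $[1,t\wedge n]$. If $M_v\le t<v$, the window contains $t+1$, so again $M_v\le0$. Thus the second set is empty. ∎

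**Proof of Theorem C(1).** The function $\varphi_n$ is bounded, and $\theta^{T_*}X$ and $\theta^TX$ have the same law. So Lemma 1 gives
$$\mathbb E[T_*\wedge n]=\mathbb E\big[\varphi_n(X)-\varphi_n(\theta^{T_*}X)\big]=\mathbb E\big[\varphi_n(X)-\varphi_n(\theta^{T}X)\big]\le\mathbb E[T\wedge n].\tag{5}$$
Letting $n\to\infty$ also gives $\mathbb ET_*\le\mathbb ET$.

The increments $d_n=\psi(n)-\psi(n-1)$ are non-increasing, and their limit $d_\infty$ is non-negative because $\psi\ge0$. We have
$$\psi(t)=\psi(0)+d_\infty t+\sum_{n\ge1}(d_n-d_{n+1})\,(t\wedge n),\tag{6}$$
since the two sides agree at $0$ and have the same increments. All coefficients are non-negative. Take expectations term by term and apply (5). ∎

**Proof of Theorem C(2).** Now $d_n>d_{n+1}$ for all $n$, so (5) is an equality for all $n$. Hence $T$ and $T_*$ have the same law, and almost surely (3) is an equality at $\omega=X$, $t=T$ for every $n$.

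On the event $T>T_*$, take $n=T_*+1\le T$. Then $M_n=n$, so the first set in (4) misses the point $n\in[1,T\wedge n]$, and (3) is strict. Therefore $T\le T_*$ almost surely. As the laws agree, $T=T_*$ almost surely. ∎

## 3. Existence: proof of Theorem A

We return to the Markov chain. The $\sigma$-finite measure $\mathbb Q=\sum_jm_j\mathbb P_j$ is shift-invariant, because it gives the cylinder $\{\omega_a=j_a,\dots,\omega_b=j_b\}$ mass $m_{j_a}p_{j_aj_{a+1}}\cdots p_{j_{b-1}j_b}$.

**Step 1: a criterion, and necessity.** For a measurable map $T:\Omega\to\mathbb Z\cup\{\infty\}$, let
$$N(\omega)=\#\{t\in\mathbb Z:\ \omega_{-t}=i,\ T(\theta^{-t}\omega)=t\}.$$
This counts the visits to $i$ that the rule $T$ sends to time $0$. By shift invariance, for measurable $A\subset\Omega$,
$$\mathbb P_i(T<\infty,\ \theta^TX\in A)=\sum_{t\in\mathbb Z}\mathbb Q\big(\omega_0=i,\ T(\omega)=t,\ \theta^t\omega\in A\big)=\int_AN\,d\mathbb Q.\tag{7}$$
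On the other hand, $\mathbb P_\nu(A)=\int_Aw(\omega_0)\,d\mathbb Q$. So $T$ is an almost surely finite solution if and only if
$$N(\omega)=w(\omega_0)\quad\text{for }\mathbb Q\text{-almost every }\omega.\tag{8}$$
Since $N$ is a count and $\mathbb Q(\omega_0=j)>0$ for every $j$, this forces $w$ to be integer-valued.

Conversely, let $w$ be integer-valued and take $T=T_*$. If $w(i)=\nu_i$ is non-zero, then $\nu=\delta_i$ and $T_*=0$ is a solution. So assume $w(i)=0$.

**Step 2: $N(\omega)\le w(\omega_0)$ for every $\omega$.** Let $t$ be counted by $N(\omega)$. Then $t\ge1$, because $g(i)=1$. By (2), the equation $T_*(\theta^{-t}\omega)=t$ says that
$$S_1\le S_{-t}<S_k\qquad\text{for all }-t<k\le0.$$
So different counted values of $t$ give different integers $S_{-t}$. These integers satisfy $-w(\omega_0)\le S_1\le S_{-t}<0$, so there are at most $w(\omega_0)$ of them.

**Step 3: $\mathbb P_i(T_*<\infty)=1$.** Let $0=R_0<R_1<\cdots$ be the successive visits to $i$, and let $Z_k=S_{R_k}$. Then $Z$ is an integer-valued random walk whose steps are at most $1$ and have mean $1-\sum_jm_jw(j)=0$.

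If $T_*=\infty$, then $Z_k>0$ for all $k\ge1$. It is classical that the latter event has probability $q=0$, and we recall the proof. Reversing the order of the first $k$ steps gives
$$\mathbb P_i\Big(Z_k>\max_{0\le l<k}Z_l\Big)=\mathbb P_i(Z_1>0,\dots,Z_k>0)\ge q.$$
Each such record raises the maximum by one, so $q\le\mathbb E_i\big[k^{-1}\max_{0\le l\le k}Z_l\big]$. The variable in brackets lies between $0$ and $1$, and tends to $0$ almost surely by the strong law. Hence $q=0$.

**Conclusion.** By (7) and Step 3, $\int N\,d\mathbb Q=1=\int w(\omega_0)\,d\mathbb Q$. Together with Step 2, this gives (8). ∎

This completes the proofs of Theorems A, B and C.

## 4. A complement: Brownian motion

The same function also proves the main theorem of [8], without discretizing the path. This section is not needed for the results above.

Let $\mu,\nu$ be mutually singular probability measures on $\mathbb R$. Let $\mathbb P_\mu$ be the law of two-sided Brownian motion $B$ with $B_0\sim\mu$. Let $\ell^x$ be its local time measure at level $x$, and put $\ell^\mu=\int\ell^x\,\mu(dx)$. Define
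$$S_0=0,\qquad S_t-S_s=\ell^\mu(s,t]-\ell^\nu(s,t]\quad(s<t),\qquad T_*=\inf\{t>0:S_t=0\}.$$
We use the following facts of Last, Mörters and Thorisson [4, Sections 2 and 5], on whose work [8] also builds.

- **(a)** Almost surely, $\ell^\mu$ and $\ell^\nu$ are locally finite, atomless, mutually singular and equivariant under all time shifts.
- **(b)** With $\mathbb Q=\int\mathbb P_x\,dx$, we have $\mathbb P_\mu(A)=\int\!\int_0^1\mathbf 1_A(\theta^s\omega)\,\ell^\mu(\omega,ds)\,\mathbb Q(d\omega)$, and likewise for $\nu$.
- **(c)** Under $\mathbb P_\mu$, the time $T_*$ is almost surely finite and $\theta^{T_*}B\sim\mathbb P_\nu$.

**Theorem D ([8, Theorem 1]).** *Let $B\sim\mathbb P_\mu$, and let $T\ge0$ be a possibly randomized time with $\theta^TB\sim\mathbb P_\nu$. Then $\mathbb E\psi(T_*)\le\mathbb E\psi(T)$ for every concave $\psi:[0,\infty)\to[0,\infty)$.*

*Proof.* Apply Lebesgue's density theorem after changing time by $\ell^\mu+\ell^\nu$. By (a), it shows that for $\ell^\mu$-almost every $s$ we have $S_{s+h}>S_s$ for all small $h>0$. By (b), $S$ is therefore positive immediately after time $0$, $\mathbb P_\mu$-almost surely. Symmetrically, it is negative immediately after time $0$, $\mathbb P_\nu$-almost surely. Using (c), we conclude that $\mathbb P_\mu$-almost surely $S>0$ on $(0,T_*)$, $S_{T_*}=0$, and $S<0$ immediately after $T_*$.

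For real $n>0$, define $M_v$ and $\varphi_n$ as before, with real windows and with Lebesgue measure in place of $\#$. Then (4) and (3) hold as before. At $t=T_*$, the first set in (4) contains $(0,t\wedge n)$. The second set is empty, because a window with $M_v\le t<v$ contains points where $S<0$, whereas $S\ge0$ on $(0,t]$. So (5) holds for every real $n>0$.

Finally, $\psi$ is the increasing pointwise limit of its linear interpolations on the grids $2^{-k}\mathbb N_0$. After rescaling $t$, each interpolation has the form (6). The claim follows by monotone convergence. ∎
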